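\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\gnp}{G_{n,p}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[The Hamiltonicity game on randomly perturbed graphs]
{A short proof for the Hamiltonicity game on randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_\alpha$ be an $n$-vertex graph of minimum degree at least $\alpha n$.
Clemens, Hamann, Mogge, and Parczyk proved that Maker asymptotically almost
surely wins the $(1:b)$ Hamiltonicity game on $G_\alpha\cup\gnp$ whenever
$b\le cn/\ln n$ and $p\ge Cb/n$, where $c,C>0$ depend only on $\alpha$.
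We give a short, self-contained proof of this theorem in which one deterministic
strategy covers all biases. Maker first builds an expander. She then lengthens
her longest path two edges at a time, choosing the first edge so that Breaker
cannot block all candidates for the second.
\end{abstract}

\maketitle

\section{Introduction}

In the $(1:b)$ Maker-Breaker \emph{Hamiltonicity game} on a graph $G$, two players
take turns claiming edges of $G$ that nobody has claimed before. Maker takes one
edge per turn and Breaker takes $b$ edges; the positive integer $b$ is called the
\emph{bias}. Maker wins if her edges eventually contain a Hamilton cycle of $G$.
This paper concerns the game on a dense graph to which some random edges have
been added. We begin with some background on such graphs and on the game.

\subsection{Dense graphs and randomly perturbed graphs}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in
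a graph on $n\ge3$ vertices. McDiarmid and Yolov~\cite{MY} showed that a smaller
minimum degree suffices if any two large disjoint vertex sets are joined by an
edge. Few random edges are needed to create this property. Let $G_\alpha$ be an
$n$-vertex graph with minimum degree $\delta(G_\alpha)\ge\alpha n$, where
$\alpha>0$ is fixed, and let $\gnp$ be the binomial random graph on the same
vertices. The \emph{randomly perturbed graph} $G_\alpha\cup\gnp$ goes back to
Bohman, Frieze, and Martin~\cite{BFM}, who proved that it is asymptotically
almost surely (a.a.s.) Hamiltonian when $p\ge C(\alpha)/n$.

\subsection{Maker-Breaker games}

On $K_n$, Breaker can isolate a vertex once $b\ge(1+\varepsilon)n/\ln n$, as shown
by Chv\'atal and Erd\H{o}s~\cite{CE}. Beck~\cite{Beck85} proved that Maker wins
the Hamiltonicity game for a bias of the same order, and Krivelevich~\cite{Kriv}
obtained the asymptotically optimal constant. Krivelevich, Lee, and
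Sudakov~\cite{KLS} showed that Maker wins against a bias of order $n/\ln n$ on
every graph with minimum degree at least $n/2$. For randomly perturbed graphs,
Clemens, Hamann, Mogge, and Parczyk established the following.

\begin{thm}[Biased MB Hamiltonicity game, Theorem~1.2 in~\cite{CHMP}]
\label{thm:main}
Given $\alpha>0$, one can choose $c,C>0$ with the following property. Suppose that
$G_\alpha$ has $n$ vertices and minimum degree at least $\alpha n$, that
$b\le cn/\ln n$ is a positive integer, and that $p\ge Cb/n$. Then a.a.s.\ Maker has
a winning strategy in the $(1:b)$ Hamiltonicity game on $G_\alpha\cup\gnp$.
\end{thm}

The bound on $b$ has the best possible order, and for $\alpha<1/2$ so does the
bound on $p$ (see~\cite{CHMP}). The proof in~\cite{CHMP} consists of two separate
arguments. For $b\le n^{0.49}$, Maker plays auxiliary games on three boards in order
to meet a Hamiltonicity criterion of Hefetz, Krivelevich, and Szab\'o~\cite{HKS}.
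For $b\ge\ln n$, she builds a sparse expander with a randomised form of the minimum
degree strategy of Gebauer and Szab\'o~\cite{GS}, and a union bound over all sparse
expanders shows that $\gnp$ has enough edges to complete it. One could instead
appeal to the later theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy,
and Sudakov~\cite{DMMPS} that all sufficiently good expanders are Hamiltonian, but
this moves the difficulty into a much deeper result.

\subsection{Our results - one strategy for all biases}

We prove Theorem~\ref{thm:main} without a Hamiltonicity criterion, a minimum degree
game, a count of expanders, or a case distinction on $b$. The only result quoted
without proof is Chernoff's inequality, which reduces Theorem~\ref{thm:main} to the
following deterministic statement.

\begin{thm}[Deterministic MB Hamiltonicity game]
\label{thm:det}
Let $0<\alpha<1$, let $n$ be sufficiently large in terms of $\alpha$, and put
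$K=\lceil100/\alpha^2\rceil$ and $m=\lceil\alpha n/10\rceil$. Let
$b\le\frac{\alpha n}{12K\ln n}$ be a positive integer. Suppose that $G$ is an
$n$-vertex graph with $\delta(G)\ge\alpha n$ in which any two disjoint sets of $m$
vertices are joined by at least $2Kbn$ edges. Then Maker wins the $(1:b)$
Hamiltonicity game on $G$.
\end{thm}

As in~\cite{Beck85,KLS}, Maker first builds an expander by means of Beck's
criterion and then uses the rotations of P\'osa~\cite{Posa}. The obstacle to this
plan is that Breaker may meanwhile take all remaining random edges, and it is not
clear that any single edge of $G_\alpha$ lengthens Maker's longest path. We show
that \emph{pairs} of unclaimed edges do, and that linearly many such pairs share
one edge (Lemma~\ref{lem:pairs}). Maker claims the shared edge. As $b=o(n)$, she
can complete a pair on her next turn.

Two ingredients of Lemma~\ref{lem:pairs} come from earlier work. The two ways of
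closing a path into a cycle, and the choice between them, are those of McDiarmid
and Yolov~\cite{MY}. Lengthening a path with two edges, the first of which creates
many options for the second, is an idea that Montgomery~\cite{Mont} used for the
resilience of random graphs. Our contribution is to combine the two so that both
edges can be found in any graph in which most degrees are linear.

\subsection*{Organization of the paper.}
Section~\ref{sec:prel} contains three classical tools, with proofs of the two
combinatorial ones. Both theorems are proved in Section~\ref{sec:ham}, and
Section~\ref{sec:conc} records some consequences.

\subsection*{Notation.}
For disjoint vertex sets $A,B$ of a graph $G$, we write $E_G(A,B)$ for the set of
edges between them. By $N_G(A)$ we mean the set of vertices \emph{outside} $A$ with
a neighbour in $A$. An element of the board is \emph{free} if neither player has
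claimed it. In a \emph{round}, Breaker claims at most $b$ free elements and then
Maker claims one. Since Breaker's first move may be empty, this covers both choices
of starting player.

\section{Preliminaries}
\label{sec:prel}

\subsection{Probabilistic tools}

We need one form of Chernoff's inequality.

\begin{lemma}[see Theorem~2.1 in~\cite{JLR}]
\label{lem:chernoff}
A binomial random variable with mean $\mu$ is smaller than $\mu/2$ with probability
at most $e^{-\mu/8}$.
\end{lemma}

\subsection{Expansion tools}

\begin{dfn}
A graph $M$ is an \emph{$m$-expander} if
\begin{enumerate}
\item[(E1)] $|N_M(A)|>2|A|$ for every vertex set $A$ with $1\le|A|\le m$, and
\item[(E2)] any two disjoint sets of $m$ vertices are joined by an edge of $M$.
\end{enumerate}
An edge or a pair of edges on $V(M)$ is a \emph{booster} for $M$ if adding it to $M$
gives a graph that is Hamiltonian or has a longer path than $M$ has.
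\end{dfn}

Both (E1) and (E2) are preserved when edges are added. An $m$-expander is connected,
since each component has more than $m$ vertices by (E1), and two such components
would violate (E2). Consequently, if adding an edge or a pair of edges to an
$m$-expander creates a cycle on the vertex set of a longest path, then this edge or
pair is a booster. Indeed, either the cycle is spanning, or some edge leaves it and
yields a longer path.

\begin{lemma}[P\'osa~\cite{Posa}]
\label{lem:posa}
Let $x$ be an end of a longest path in an $m$-expander $M$. Then there are more than
$m$ vertices $y$ such that some longest path of $M$ has ends $x$ and $y$.
\end{lemma}

\begin{proof}
If $x\dots zz'\dots y$ is a path and $yz\in E(M)$, then \emph{rotating} along $yz$
gives the path $x\dots zy\dots z'$ on the same vertices. (If $z'=y$, nothing changes.)
Note that the deleted edge contains the new last vertex. Fix a longest path $P$
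starting at $x$, and let $S$ be the set of last vertices of the paths obtained from
$P$ by zero or more rotations. We claim that every $z\in N_M(S)$ is adjacent on $P$
to a vertex of $S$. Then $|N_M(S)|\le2|S|$, and (E1) gives $|S|>m$.

Let $Q$ be a path obtained from $P$ by rotations whose last vertex $y$ is adjacent to
$z$. Since $Q$ is a longest path, $z\in V(Q)=V(P)$. If some edge $zw$ of $P$ is missing
from $Q$, then a rotation deleted it, and $z\notin S$ forces $w\in S$. Otherwise $z$,
which is the last vertex of neither path, has the same neighbours on $P$ as on $Q$.
Rotating $Q$ along $yz$ shows that one of them lies in $S$.
\end{proof}

\subsection{Positional games tools}

The next lemma is Beck's criterion~\cite{Beck82}, combined with the usual device of
playing against a larger, imaginary bias $q$ in order to finish early
(see~\cite{BeckBook}).

\begin{lemma}
\label{lem:beck}
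Let $q\ge b$ be positive integers, and let $\cF$ be a family of subsets of a finite
set $X$ with $\sum_{F\in\cF}2^{-|F|/q}<\frac12$. In the $(1:b)$ game on $X$, Maker can
claim an element of every $F\in\cF$ within $|X|/q+1$ rounds.
\end{lemma}

\begin{proof}
Maker will cross out elements; call an element \emph{open} if she has neither claimed
it nor crossed it out. Give $F\in\cF$ weight $0$ if she has claimed one of its elements,
and otherwise weight $2^{-s/q}$, where $s$ is its number of open elements. Let $\Phi$
be the total weight, and let $w(x)$ be the total weight of the sets containing $x$.

After each move of Breaker, Maker crosses out $q$ open elements (or all of them, if fewer
remain), including every open element that he has just claimed. All open elements are now
free. She claims an open element $x$ with $w(x)$ maximal, or moves arbitrarily if there
is none.

The first crossing out at most doubles $\Phi$, so it leaves $\Phi<1$. Claiming $x$ lowers
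$\Phi$ by $W:=w(x)$, and afterwards $w(y)\le W$ for all open $y$. If $Y$ is the set crossed
out next, then the weight of each $F$ is multiplied by $2^{|F\cap Y|/q}\le1+|F\cap Y|/q$,
as $2^t\le1+t$ for $t\in[0,1]$. Thus $\Phi$ rises by at most
$\frac1q\sum_{y\in Y}w(y)\le W$, and so $\Phi<1$ throughout. After at most $|X|/q+1$ rounds
no element is open. At that point a set missed by Maker would have weight $1$.
\end{proof}

\section{Hamiltonicity game}
\label{sec:ham}

\subsection{Many boosters sharing an edge}

In the game, $M$ will be Maker's graph and $H$ will be the graph of free edges.

\begin{lemma}
\label{lem:pairs}
Let $M$ be an $m$-expander on $n$ vertices, and let $H$ be a graph on $V(M)$ in which at
most $m/2$ vertices have degree less than $4m$. Suppose that no single edge of $H$ is a
booster for $M$. Then $H$ has an edge $e$ such that $\{e,f\}$ is a booster for $M$ for at
least $\frac{m^2}{4n}$ other edges $f$ of $H$.
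\end{lemma}

\begin{proof}
Call a vertex \emph{rich} if its degree in $H$ is at least $4m$. By Lemma~\ref{lem:posa},
some longest path of $M$ has a rich end $x$. By the same lemma, there is a set $Y$ of at
least $m/2$ rich vertices, each of which is joined to $x$ by a longest path of $M$. Say that
an edge $e\in E(H)$ at $x$ \emph{serves} $y\in Y$ if $\{e,f\}$ is a booster for some edge
$f\in E(H)$ at $y$. We claim that every $y\in Y$ is served by at least $m$ edges.

Let $v_1\dots v_k$ be a longest path with $v_1=x$ and $v_k=y$. As no edge of $H$ is a booster,
all $H$-neighbours of $x$ and of $y$ lie among $v_2,\dots,v_{k-1}$. Cut the path into two
subpaths, each containing at least $2m$ of the $H$-neighbours of $y$. One of the two contains
$2m$ of the $H$-neighbours of $x$; let $I$ be the set of their indices. Let $J$ be the set of
indices of $2m$ of the $H$-neighbours of $y$ in the other subpath. Put $A=\{v_{i-1}:i\in I\}$.
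\begin{itemize}
\item If $I$ precedes $J$, put $B=\{v_{j+1}:j\in J\}$. An edge $v_{i-1}v_{j+1}$ of $M$ with
$i\in I$ and $j\in J$ gives the cycle
\[
v_1\dots v_{i-1}\;\;v_{j+1}\dots v_k\;\;v_j\dots v_i\;\;v_1 .
\]
\item If $J$ precedes $I$, put $B=\{v_{j-1}:j\in J\}$. An edge $v_{i-1}v_{j-1}$ of $M$ with
$i\in I$ and $j\in J$ gives the cycle
\[
v_1\dots v_{j-1}\;\;v_{i-1}\dots v_j\;\;v_k\dots v_i\;\;v_1 .
\]
\end{itemize}
Here the dots follow the path, forwards or backwards. In both cases the cycle passes through
all of $v_1,\dots,v_k$, and all its edges other than $xv_i$ and $yv_j$ lie in $M$. So
$\{xv_i,yv_j\}$ is a booster. Hence $xv_i$ serves $y$ whenever $v_{i-1}\in A$ has an
$M$-neighbour in $B$. The sets $A$ and $B$ are disjoint and have size $2m$, so by (E2) fewer
than $m$ vertices of $A$ lack such a neighbour. This proves the claim.

There are thus at least $m^2/2$ pairs $(e,y)$ in which $e$ serves $y$. Since $x$ lies in fewer
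than $n$ edges, one edge $e$ serves at least $\frac{m^2}{2n}$ vertices of $Y$. Each of these
vertices lies in an edge $f\in E(H)$ for which $\{e,f\}$ is a booster, and $f\ne e$ because $e$
alone is not a booster. An edge has two ends, so there are at least $\frac{m^2}{4n}$ distinct
such edges $f$.
\end{proof}

\subsection{Maker-Breaker Hamiltonicity game}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Put $q=Kb\le\frac{\alpha n}{12\ln n}$. As $n$ is large, we have $4m\le\alpha n/2$ and
$b<\frac{m^2}{4n}$.

\medskip

\textbf{Strategy description:}
In \textbf{Stage~I}, Maker builds a spanning $m$-expander within $\frac{n^2}{2q}+1$ rounds.
In \textbf{Stage~II}, as long as her graph is not Hamiltonian, she spends one or two rounds
on claiming a booster for it. A path has fewer than $n$ edges, so she owns a Hamilton cycle
after at most $n$ boosters, that is, after at most $2n$ rounds of Stage~II.

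\medskip

\textbf{Strategy discussion:}
For \textbf{Stage~I}, let $\cF$ consist of the sets $E_G(A,B)$, where $A$ and $B$ are disjoint
and satisfy
\[
1\le|A|\le m\ \text{ and }\ |B|=n-3|A|,\qquad\text{or}\qquad|A|=|B|=m .
\]
A spanning subgraph $M$ that meets every member of $\cF$ is an $m$-expander. Indeed, (E2) is
immediate, and $|N_M(A)|\le2|A|$ would leave $n-3|A|$ vertices outside $A$ with no neighbour
in $A$.

There are at most $n^{3a}$ pairs of the first kind with $|A|=a$. Each is joined by at least
$a(\alpha n-3m)\ge a\alpha n/2\ge6aq\ln n$ edges of $G$. There are at most $3^n$ pairs of the
second kind, and each is joined by at least $2qn$ edges. Since $6\ln2>4$, we obtain
\[
\sum_{F\in\cF}2^{-|F|/q}\le\sum_{a\ge1}n^{3a}\,n^{-4a}+3^n\,2^{-2n}
=\frac1{n-1}+\Big(\frac34\Big)^n<\frac12 .
\]
By Lemma~\ref{lem:beck} with $X=E(G)$, Maker completes Stage~I in time.

Now consider \textbf{Stage~II}. At most $b+1\le2b$ edges are claimed per round. So at any moment
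in the first $2n$ rounds of this stage, the number of edges claimed since the start of the game
is at most
\[
2b\Big(\frac{n^2}{2q}+1+2n\Big)=\frac{n^2}{K}+o(n^2)\le\frac{\alpha^2n^2}{80}.
\]
A vertex that lies in fewer than $4m$ free edges lies in at least $\alpha n/2$ claimed edges.
The number of such vertices is therefore at most
\[
\frac{2\cdot\alpha^2n^2/80}{\alpha n/2}=\frac{\alpha n}{20}\le\frac m2 .
\]
Suppose that it is Maker's turn and that she needs a new booster for her current graph $M$. If
some free edge is a booster, she claims it. Otherwise Lemma~\ref{lem:pairs} applies to $M$ and
the graph $H$ of free edges, and she claims the edge $e$ that it provides. At least
$\frac{m^2}{4n}>b$ free edges $f$ complete $e$ to a booster for $M$. One of them is still free
after Breaker's reply, and Maker claims it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\alpha<1$, as otherwise no graph $G_\alpha$ exists. Take $K$ and $m$ as in
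Theorem~\ref{thm:det}, and set $c=\frac{\alpha}{12K}$ and $C=\frac{400K}{\alpha^2}$. The number
of edges of $\gnp$ between two given disjoint sets of $m$ vertices is binomial with mean
$m^2p\ge4Kbn$. By Lemma~\ref{lem:chernoff}, the probability that some such pair of sets is joined
by fewer than $2Kbn$ edges is at most $3^ne^{-Kbn/2}\le e^{-bn}$. Outside this event,
Theorem~\ref{thm:det} applies to $G=G_\alpha\cup\gnp$.
\end{proof}

\section{Concluding remarks}
\label{sec:conc}

\subsection{Other perturbations}
The exceptional event in the last proof does not involve $G_\alpha$. So with probability at least
$1-e^{-bn}$, Maker wins for all choices of $G_\alpha$ simultaneously, even if $G_\alpha$ is chosen
after $\gnp$ has been revealed.

The perturbation need not be random. Let $R$ be a $d$-regular graph on $V(G_\alpha)$ with $d\ge Cb$,
all of whose adjacency eigenvalues but the largest have absolute value at most
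$\lambda\le\alpha d/20$. By the expander mixing lemma~\cite{AC}, any two disjoint sets of $m$ vertices
are joined by at least $dm^2/n-\lambda m\ge dm^2/(2n)\ge2Kbn$ edges of $R$. Hence, for large $n$ and
$b\le cn/\ln n$, Theorem~\ref{thm:det} shows that Maker wins on $G_\alpha\cup R$.

\subsection{Other games}
The paper~\cite{CHMP} also treats the $k$-vertex-connectivity game, the $H$-game, and Waiter-Client
versions of all three games. We have not reproved those results here.

\end{document}
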